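\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Multiple coverings of an interval]{Multiple coverings of an interval by residue classes modulo primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if $y$ is large and one residue class is chosen modulo each prime
$p\le y$, then some positive integer $n\le y$ lies in fewer than
$(\log\log\log\log y)/\log 2+5$ of the classes. This improves the bound
$\log\log y+O(1)$ in a problem of Erd\H os. The new bound is asymptotically
sharp for families of sets that have the intersection counts of residue classes.
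Green asked whether $[1,y]$ can be covered ten times. We prove that it cannot
be if only the primes $p\le y^{1-\eta}$ are used, where $\eta=10^{-10^{13}}$.
His question itself, in which $\eta=0$, remains open.
\end{abstract}

\maketitle

\section{Introduction}

Erd\H os \cite{Er79} asked how many times an interval can be covered by residue
classes with distinct prime moduli. Choose a class $a_p \bmod p$ for each prime
$p\le x$, and call this choice an \emph{$r$-fold covering} of $[1,y]$ if every
positive integer $n\le y$ lies in at least $r$ of the classes. Let $M(y)$ be the
largest $r$ that is possible with $x=y$. By the Chinese Remainder Theorem,
\begin{equation}\label{M-def}
M(y)=\max_{b\in\Z}\ \min_{1\le n\le y}\ \#\{p\le y:\ p\mid b+n\}.
\end{equation}
The question of Erd\H os is whether $M(y)\ge 2$, or even $M(y)\ge r$ for any
fixed $r$, when $y$ is large; see also \cite{Er80} and \cite[Problem 689]{Bloom}.
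The case $r=10$ is Problem 45 in Green's list \cite{Green}.

Write $\log_k$ for the $k$-th iterated logarithm, and $Y_r(x)$ for the largest
integer $y$ such that $[1,y]$ has an $r$-fold covering by the primes $p\le x$.
The case $r=1$ is Jacobsthal's problem, which underlies the construction of long
gaps between primes in \cite{FGKMT}. Recent work gives
\[
\frac{x\log x}{\log_3 x}\ll Y_1(x)\ll \frac{x^2}{(\log x\,\log_2 x)^2}.
\]
The lower bound is due to GPT-5.6 Sol (see the account in \cite{Freiberg}), and
the upper bound, which sharpens a theorem of Iwaniec \cite{Iw78}, is from
\cite{OAI}.

Much less is known for $r\ge 2$. Arguments for $M(y)\ge2$, using linear equations
in primes and hypergraph matchings, have been proposed in the discussion of
\cite[Problem 689]{Bloom}. For fixed $r$, a random choice of the classes modulo
$p\le y$ leaves on average $O_r(y(\log_2y)^{r-1}/\log y)$ integers covered fewer
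than $r$ times. Giving $r$ new primes to each of these produces an $r$-fold
covering with $x\ll_r y(\log_2 y)^{r-1}$. Thus an affirmative answer for every $r$
is missed only by a power of $\log_2 y$ in the size of the moduli. In the
opposite direction, double counting gives
\begin{equation}\label{trivial}
M(y)\le \sum_{p\le y}\Big(\frac1p+\frac1y\Big)=\log_2 y+O(1),
\end{equation}
and we know of no better bound in the literature.

\bigskip

Our main result replaces the second iterated logarithm by the fourth.

\begin{theorem}\label{thm:main}
For all sufficiently large $y$,
\[
M(y)<\frac{\log_4 y}{\log 2}+5 .
\]
\end{theorem}

For a fixed multiplicity, the same argument gives a negative answer as soon as
the very largest primes are withheld. Put
\begin{equation}\label{eta-def}
\eta_r=\exp\big(-\exp(2^{\,r-5})\big).
\end{equation}

\begin{theorem}\label{thm:fixed}
Let $r\ge5$. If $y$ is sufficiently large, then $[1,y]$ has no $r$-fold covering
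by the primes $p\le y^{1-\eta_r}$. Consequently $Y_r(x)<x^{1+2\eta_r}$ when $x$ is
large in terms of $r$.
\end{theorem}

In Green's case we have $\eta_{10}=\exp(-e^{32})<10^{-10^{13}}$.

\bigskip

As in the weighted sieves of Kuhn and Richert (see \cite[Chapter 9]{HR}), we
count the large primes covering an element of a sifted set, on average over that
set. The usual sifted set consists of the integers missed by all primes up to a
fixed power of $y$. A class modulo $q$ has only about $y/q$ elements in $[1,y]$,
so it can be sifted only up to a power of $y/q$. This loses a factor
$\log y/\log(y/q)$. Summed over $q\le y^{1-\eta}$, these losses amount to
$O(\log(1/\eta))$, which for $\eta=1/\log y$ is no better than \eqref{trivial}.

We enlarge the sifted set by allowing one covering prime in each of several
blocks of primes. A block that lies above the sifting range for $q$ increases the
size of the set, but does not affect our upper bound for its intersection with
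the class modulo $q$. When the lengths of the blocks are suitably chosen, each
block in effect takes a square root of the total loss, at the price of one more
covering prime.

The proof uses only the standard sieve axioms. Let $\nu(p)$ be non-negative
integers satisfying the following conditions, which are similar to those imposed
on sieving systems in \cite{sieved}:
\begin{itemize}
\item[(a)] $\nu(p)<p$ for every prime $p$;
\item[(b)] $\nu(p)\le B$ for every $p$, where $B$ is a constant;
\item[(c)] $\sum_{p\le w}\nu(p)(\log p)/p=\log w+O(1)$ for $w\ge2$.
\end{itemize}
Extend $\nu$ multiplicatively to squarefree integers. Given a positive integer
$y$ and arbitrary sets $A_p\subseteq\{1,\dots,y\}$ for $p\le y$, put
$A_d=\bigcap_{p\mid d}A_p$ and $A_1=\{1,\dots,y\}$. Our last condition is
\begin{itemize}
\item[(d)] $\big||A_d|-y\nu(d)/d\big|\le\nu(d)$ for every squarefree $d\le y$.
\end{itemize}

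\begin{theorem}\label{thm:general}
Assume {\rm(a)--(c)}. There are $c>0$ and $y_0$, depending only on $\nu$, with the
following property. If $y\ge y_0$, $r\ge 5$ and {\rm(d)} holds, then at least
$cy/\log y$ integers $n\in[1,y]$ lie in fewer than $r$ of the sets $A_p$ with
\[
p\le\min\big(y,\ e\,y^{1-\eta_r}\big).
\]
\end{theorem}

In this generality the fourth logarithm, and the triple exponential in
\eqref{eta-def}, are the truth.

\begin{theorem}\label{thm:sharp}
There is an absolute constant $r_0$ with the following property. Let $r\ge r_0$,
$U=r^{2^{r+1}}$ and $\log_2y\ge 2U$. Then there are sets $A_p$ satisfying
{\rm(d)} with $\nu\equiv1$ such that every integer $n\in[1,y]$ lies in at least
$r$ of the sets $A_p$ with $p\le y^{1-\exp(-U)}$.
\end{theorem}

Define $M^*(y)$ in the same way as $M(y)$, but allowing every family that
satisfies (d) with $\nu\equiv1$. Theorems \ref{thm:general} and \ref{thm:sharp}
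give
\begin{equation}\label{Mstar}
\frac{\log_4y-\log_6y}{\log2}-O(1)\le M^*(y)<\frac{\log_4y}{\log2}+5
\end{equation}
for large $y$. This settles asymptotically the sieve-theoretic form of the
problem. We do not decide whether $M(y)$ itself is bounded, and so Problem 45 of
\cite{Green} remains open as posed. By \eqref{Mstar}, a negative answer would
have to use some property of residue classes beyond (d).

Section \ref{sec:check} deduces Theorems \ref{thm:main} and \ref{thm:fixed} from
Theorem \ref{thm:general}, together with their analogues for polynomials.
Theorem \ref{thm:general} is proved in Sections \ref{sec:setup}--\ref{sec:sift}.
Section \ref{sec:sharp}, which can be read independently, contains the proof of
Theorem \ref{thm:sharp}.

%
\section{Checking the hypotheses of Theorem \ref{thm:general} for residue classes and polynomials}\label{sec:check}
%

Let $G\in\Z[X]$ be non-constant and irreducible, with no fixed prime divisor, and
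let $\nu(p)$ be the number of its roots modulo $p$. Then (a) holds, and (b) holds
with $B=\deg G$. For all but finitely many $p$, the number $\nu(p)$ counts the
prime ideals of norm $p$ in the field generated by a root of $G$. Hence (c)
follows from the prime ideal theorem with its classical error term
\cite{Landau}. For any $b\in\Z$, put
\[
A_p=\{1\le n\le y:\ p\mid G(b+n)\}.
\]
The set $A_d$ is the part of $[1,y]$ lying in $\nu(d)$ classes modulo $d$, which
gives (d).

Now let
\begin{equation}\label{J0}
J_0=\Big\lceil\frac{\log_4y}{\log2}\Big\rceil .
\end{equation}
If $r\ge J_0+5$, then $\eta_r\le1/\log y$, so that $ey^{1-\eta_r}\ge y$.
Theorem \ref{thm:general} with $r=J_0+5$ therefore yields an integer lying in at
most $J_0+4$ of all the sets $A_p$, $p\le y$. This is the upper bound in
\eqref{Mstar}. It also shows that, for $y$ large in terms of $G$, any $y$
consecutive values of $G$ include one with fewer than $(\log_4y)/\log2+5$
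distinct prime factors up to $y$. The bound does not depend on $G$.

The choice $G(X)=X$ and \eqref{M-def} give Theorem \ref{thm:main}. The same
choice with $r$ fixed gives the first claim of Theorem \ref{thm:fixed}. For the
second, take $y=\lfloor x^{1+2\eta_r}\rfloor$, and note that $y^{1-\eta_r}\ge x$
for large $x$ because $(1+2\eta_r)(1-\eta_r)>1$.

%
\section{Notation and choice of parameters}\label{sec:setup}
%

\subsection{Conventions}
The letters $p$ and $q$ denote primes, $\omega(k)$ counts the distinct prime
factors of $k$, and $P(w)=\prod_{p\le w}p$. In Sections
\ref{sec:setup}--\ref{sec:sift} we assume (a)--(d), and $y$ is large in terms of
$\nu$. Implied constants there depend only on $\nu$, as does the rate at which
any $o(1)$ tends to zero when $y\to\infty$. In particular, all estimates are
uniform in $r$.

For squarefree $d$, write
\[
g(d)=\frac{\nu(d)}d,\qquad h(d)=\prod_{p\mid d}\frac{g(p)}{1-g(p)},\qquad
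V(w)=\prod_{p\le w}(1-g(p)).
\]
By (a)--(c) and partial summation, there are constants $c_1$ and $c_2>0$ such
that, for $w\ge2$,
\begin{equation}\label{mertens}
\sum_{p\le w}g(p)=\log_2w+c_1+O\Big(\frac1{\log w}\Big),\qquad
V(w)=\frac{c_2\,e^{O(1/\log w)}}{\log w}.
\end{equation}
We also have $h(p)=g(p)+O(p^{-2})$.

\subsection{The blocks}
As noted after \eqref{J0}, the range of primes in Theorem \ref{thm:general} is
the same for all $r\ge J_0+5$. We may therefore assume that
\[
J:=r-5\in\{0,1,\dots,J_0\}.
\]
Define
\begin{equation}\label{T-def}
T=\min\big(\exp(2^J),\ \log_2y\big),\qquad E=T^{1/2^J},\qquad
x=e\,y^{1-\exp(-T)}.
\end{equation}
Then $1\le E\le e$. Since $e^{-T}=\max(\eta_r,1/\log y)$, we have
$x=\min(y,ey^{1-\eta_r})$.

Put $t_0=0$, $\Pi_0=1$ and, for $1\le j\le J$,
\begin{equation}\label{lambda-def}
\lambda_j=2E^{2^{j-1}},\qquad t_j=t_{j-1}+\lambda_j-1,\qquad
\Pi_j=\lambda_1\cdots\lambda_j=2^jE^{2^j-1}.
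\end{equation}
For $t\ge0$ let
\[
z(t)=y^{\exp(-t)/40},\qquad z_j=z(t_j),\qquad z=z_0=y^{1/40}.
\]
We call $(z_j,z_{j-1}]$ the \emph{$j$-th block}. From $\lambda_j\ge2$ and
$t_J\le2J\sqrt T=o(\log_2y)$ we obtain
\begin{equation}\label{z-bounds}
z_j\le z_{j-1}^{1/e}\quad(1\le j\le J),\qquad \log z_J\ge\sqrt{\log y}.
\end{equation}
The gain from the blocks will be measured by the function
\begin{equation}\label{R-def}
R(t)=\begin{cases}
(1+t_j-t)/\Pi_j&\text{if } t_{j-1}\le t\le t_j,\ 1\le j\le J,\\
1/\Pi_J&\text{if } t\ge t_J.
\end{cases}
\end{equation}
It is continuous and non-increasing, and $R(0)=1$.

\subsection{The sifted sets}
Let $\cD$ be the set of squarefree integers, including $1$, that have all their
prime factors in $(z_J,z]$ and at most one prime factor in each block. For
$t\ge0$ let
\begin{equation}\label{S-def}
S(t)=\bigg\{1\le n\le y:\ \prod_{p\le z(t),\ n\in A_p}p\ \in\ \cD\bigg\},
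\qquad S=S(0).
\end{equation}
An element of $S$ lies in at most $J$ of the sets $A_p$ with $p\le z$. Every
divisor of a member of $\cD$ belongs to $\cD$, and so
\begin{equation}\label{nested}
S\subseteq S(t)\qquad(t\ge0).
\end{equation}

%
\section{Reduction to a bound for a single large prime}\label{sec:reduction}
%

For $0<\alpha<1$ define
\begin{equation}\label{tau-def}
\tau(\alpha)=\max\Big(0,\ \log\frac7{40(1-\alpha)}\Big),\qquad
\psi(\alpha)=e^{\tau(\alpha)}R(\tau(\alpha)).
\end{equation}
The reason for this choice is that, when $q=y^\alpha$,
\begin{equation}\label{z-tau}
z(\tau(\alpha))=\min\big(z,\ (y/q)^{1/7}\big).
\end{equation}
All that we need from the sieve is contained in the next statement, which is
proved in Section \ref{sec:sift}.

\begin{theorem}\label{thm:single}
For large $y$ the following hold.
\begin{itemize}
\item[(i)] We have $|S|\gg\Pi_J\,y/\log y$.
\item[(ii)] For every prime $q=y^\alpha$ with $z<q\le y/\log y$,
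\[
|S\cap A_q|\le1.06\,g(q)\psi(\alpha)\,|S|.
\]
\end{itemize}
\end{theorem}

The lengths in \eqref{lambda-def} were chosen for the sake of the following bound.

\begin{lem}\label{lem:integral}
We have $\int_0^TR(t)\,dt\le2e$.
\end{lem}

\begin{proof}
The interval $[t_{j-1},t_j]$ contributes at most
\[
\frac{\lambda_j^2-1}{2\Pi_j}\le\frac{4E^{2^j}}{2^{j+1}E^{2^j-1}}=\frac{2E}{2^j}.
\]
The part of $[0,T]$ beyond $t_J$ contributes at most $T/\Pi_J=E/2^J$. The total
is at most $2E(1-2^{-J})+2^{-J}E\le2E\le 2e$.
\end{proof}

\begin{proof}[Deduction of Theorem \ref{thm:general} from Theorem \ref{thm:single}]
We will show that
\begin{equation}\label{goal}
\sum_{z<q\le x}|S\cap A_q|\le4.95\,|S|.
\end{equation}
Granting this, at most $0.99|S|$ elements of $S$ lie in five or more of the sets
$A_q$ with $z<q\le x$. Each remaining element of $S$ lies in at most $J+4=r-1$ of
the sets $A_p$ with $p\le x$. By (i) there are $\gg y/\log y$ such elements, as
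required.

Write $\min(x,y/\log y)=y^\beta$, and consider first the primes $q\le y^\beta$.
We have
\[
1-\beta\ge\frac{\log_2y}{\log y}\qquad\text{and}\qquad
1-\beta\ge e^{-T}-\frac1{\log y}.
\]
Adding these gives $1-\beta\ge e^{-T}/2$. Hence
\begin{equation}\label{tau-beta}
e^{\tau(\beta)}\le\frac{\log y}{\log_2y},\qquad \tau(\beta)\le T.
\end{equation}
On $[1/40,\beta]$, the function $\psi$ is the product of the non-decreasing
function $e^\tau$ and a monotone function with values in $[0,1]$. Its supremum
and its total variation are therefore $O(\log y/\log_2y)$. Partial summation with
\eqref{mertens} now gives
\begin{equation}\label{partial}
\sum_{z<q\le y^\beta}g(q)\,\psi\Big(\frac{\log q}{\log y}\Big)
=\int_{1/40}^\beta\frac{\psi(\alpha)}\alpha\,d\alpha+O\Big(\frac1{\log_2y}\Big).
\end{equation}
For $\alpha\le33/40$ we have $\psi(\alpha)=1$. For $\alpha>33/40$ we have
$\tau'(\alpha)=1/(1-\alpha)$, and
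\[
\frac{\psi(\alpha)}\alpha
=\frac7{40}R(\tau(\alpha))\Big(\frac1\alpha+\frac1{1-\alpha}\Big)
\le\frac1\alpha+\frac7{40}R(\tau(\alpha))\,\tau'(\alpha).
\]
By \eqref{tau-beta} and Lemma \ref{lem:integral}, the integral in \eqref{partial}
is at most
\[
\log40+\frac7{40}\int_0^TR(t)\,dt\le\log40+\frac{7e}{20}<4.641.
\]
Since $1.06\cdot4.641<4.92$, part (ii) of Theorem \ref{thm:single} yields
\begin{equation}\label{bulk}
\sum_{z<q\le y^\beta}|S\cap A_q|\le(4.92+o(1))|S|.
\end{equation}

This proves \eqref{goal} unless $x>y/\log y$. In that case \eqref{T-def} gives
$e^{-T}\log y<1+\log_2y$, and so $T\ge\frac12\log_2y$. As $2^J\ge\log T$, we
deduce that
\[
\Pi_J=2^JT/E\gg\log_2y\,\log_3y.
\]
Thus $S$ is large enough for the remaining primes to be treated trivially. By
(b), (d), Mertens' theorem and (i),
\[
\sum_{y/\log y<q\le x}|A_q|\le\sum_{y/\log y<q\le y}\frac{2By}q
\ll\frac{y\log_2y}{\log y}\ll\frac{|S|}{\log_3y}.
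\]
Together with \eqref{bulk}, this gives \eqref{goal}.
\end{proof}

%
\section{Sifting with one prime allowed in each block}\label{sec:sift}
%

Here we prove Theorem \ref{thm:single}. We use the linear sieve of Jurkat and
Richert and of Rosser and Iwaniec, at the single value $s=4$ of the sifting
variable; see \cite{Iw80} or \cite[Theorem 11.13 and \S12.1]{FI}.

\begin{lem}[Linear sieve]\label{lem:linear}
Let $Z\ge2$ and let $\cP$ be a set of primes less than $Z$. Let $g$ be
multiplicative, with $0\le g(p)<1$ and
\begin{equation}\label{dim}
\prod_{p\in\cP,\ u\le p<v}(1-g(p))^{-1}\le\frac{\log v}{\log u}
\Big(1+\frac K{\log u}\Big)\qquad(2\le u<v).
\end{equation}
Let $\Omega$ be a finite set with subsets $\Omega_p$, $p\in\cP$, and let $X\ge0$.
For $k\mid\prod_{p\in\cP}p$ write $|\bigcap_{p\mid k}\Omega_p|=Xg(k)+\rho_k$, the
empty intersection being $\Omega$. Put
\[
V_\cP=\prod_{p\in\cP}(1-g(p)),\qquad \Delta=\sum_{k<Z^4}|\rho_k|.
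\]
Then, for some $\varepsilon\ll_K(\log Z)^{-1/6}$,
\[
(f(4)-\varepsilon)XV_\cP-\Delta\le
\Big|\Omega\setminus\bigcup_{p\in\cP}\Omega_p\Big|
\le(F(4)+\varepsilon)XV_\cP+\Delta,
\]
where, $\gamma$ being Euler's constant,
\[
f(4)=\frac{e^\gamma}2\log3,\qquad
F(4)=\frac{e^\gamma}2\Big(1+\int_2^3\frac{\log(u-1)}u\,du\Big).
\]
\end{lem}

On $[2,3]$ the function $\log(u-1)$ increases and $1/u$ decreases. By Chebyshev's
integral inequality, the last integral is at most $(2\log2-1)\log(3/2)<0.157$.
Therefore
\begin{equation}\label{ratio}
\frac{F(4)}{f(4)}<\frac{1.157}{\log3}<1.054.
\end{equation}

The expected density of $S(t)$ is
\[
\sigma(t)=V(z(t))\sum_{d\in\cD,\ d\mid P(z(t))}h(d).
\]
We first evaluate it, and then compare it with the true density.

\begin{lem}\label{lem:density}
Uniformly for $t\ge0$ with $z(t)\ge(\log y)^{1/7}$,
\[
\sigma(t)=(1+o(1))\,V(z)\,\Pi_J\,e^tR(t).
\]
\end{lem}

\begin{proof}
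By \eqref{mertens}, $V(z(t))=(1+o(1))e^tV(z)$. By the definition of $\cD$,
\[
\sum_{d\in\cD,\ d\mid P(z(t))}h(d)
=\prod_{j=1}^J\bigg(1+\sum_{z_j<p\le\min(z_{j-1},\,z(t))}h(p)\bigg).
\]
Let $\ell_j$ be the length of $[t_{j-1},t_j]\cap[t,\infty)$. By \eqref{mertens}
and \eqref{z-bounds}, the $j$-th factor is $1+\ell_j+O((\log y)^{-1/2})$. Since
$J\le J_0$, the product equals $(1+o(1))\prod_j(1+\ell_j)$.

If $t_{i-1}\le t\le t_i$, then $1+\ell_j$ is $1$ for $j<i$, is $1+t_i-t$ for
$j=i$, and is $\lambda_j$ for $j>i$. If $t\ge t_J$, then every $\ell_j$ vanishes.
In both cases $\prod_j(1+\ell_j)=\Pi_JR(t)$ by \eqref{R-def}.
\end{proof}

\begin{lem}\label{lem:count}
Let $m$ be $1$ or a prime in $(z,y]$, and let $t\ge0$ satisfy
$(\log y)^{1/7}\le z(t)\le(y/m)^{1/7}$. Then, uniformly in $m$ and $t$,
\[
(f(4)-o(1))\,yg(m)\sigma(t)\le|S(t)\cap A_m|\le(F(4)+o(1))\,yg(m)\sigma(t).
\]
\end{lem}

\begin{proof}
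Put $w=z(t)$. We classify the elements of $S(t)\cap A_m$ according to the value
$d$ of the product in \eqref{S-def}. Thus $d\in\cD$ and $d\mid P(w)$.

Suppose that $d>1$, and that its largest prime factor lies in the $j$-th block.
Then $z_j<w$, and the other prime factors of $d$, in decreasing order, are at
most $z_j,z_{j+1},\dots$ respectively. By \eqref{z-bounds},
\begin{equation}\label{d-size}
d\le w\cdot w^{1+e^{-1}+e^{-2}+\cdots}\le w^{2.6}.
\end{equation}

The elements with a given $d$ are exactly those members of $A_{md}$ that avoid
$A_p$ for every $p$ in $\cP=\{p\le w:\ p\nmid d\}$. We count them by Lemma
\ref{lem:linear}, with
\[
\Omega=A_{md},\qquad \Omega_p=A_{md}\cap A_p,\qquad X=yg(md),\qquad Z=2w.
\]
By \eqref{mertens}, condition \eqref{dim} holds with $K$ depending only on $\nu$.
For $k<Z^4$, \eqref{d-size} gives $mdk\le16mw^{6.6}\le y$, so (d) applies to
$mdk$. Hence
\[
\Delta\le\nu(md)\sum_{k<16w^4}B^{\omega(k)}\ll\nu(md)\,w^{4.1}.
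\]
On the other hand, $y/(md)\ge w^{4.4}$, and so
\[
XV_\cP=yg(m)h(d)V(w)\ge\nu(md)\,\frac y{md}\,V(w)\gg\nu(md)\,\frac{w^{4.4}}{\log w}.
\]
Since $w\ge(\log y)^{1/7}$, both $\varepsilon XV_\cP$ and $\Delta$ are at most
$o(1)XV_\cP$, uniformly in $d$. The lemma follows on summing over $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:single}]
Lemmas \ref{lem:density} and \ref{lem:count}, with $m=1$ and $t=0$, give
\begin{equation}\label{S-lower}
|S|\ge(f(4)-o(1))\,yV(z)\Pi_J,
\end{equation}
and (i) follows from \eqref{mertens}.

For (ii), take $m=q$ and $t=\tau(\alpha)$. By \eqref{z-tau} and the assumption
$q\le y/\log y$, both lemmas apply. Using \eqref{nested}, we obtain
\[
|S\cap A_q|\le|S(t)\cap A_q|\le(F(4)+o(1))\,yV(z)\Pi_J\,g(q)\psi(\alpha).
\]
Comparing this with \eqref{S-lower} and using \eqref{ratio}, we get (ii).
\end{proof}

This completes the proof of Theorem \ref{thm:general}, and hence of Theorems
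\ref{thm:main} and \ref{thm:fixed}.

%
\section{Constructing extremal families}\label{sec:sharp}
%

We turn to Theorem \ref{thm:sharp}. Implied constants are now absolute, and $r$
is sufficiently large. For most primes $p$, the set $A_p$ will consist of the
multiples of $p$. This covers $r$ times every integer with at least $r$ small
prime factors. For certain large primes $q$, we begin instead with an interval of
length $y/q$, and then exchange its elements for integers that are not yet
covered often enough. Condition (d) is unaffected, provided that each exchange
preserves divisibility by the primes up to $y/q$.

Put $u_0=0$ and $u_j=r^{2^{j+1}}$ for $1\le j\le r$. Then $u_r=U$ and
\begin{equation}\label{u-prod}
\prod_{1\le i<j}u_i=u_j/r^4\qquad(1\le j\le r).
\end{equation}
Let
\[
w(t)=y^{\exp(-t)/(2r)},\qquad w_j=w(u_j).
\]
The hypothesis $\log_2y\ge2U$ gives $\log w_r\ge e^U/(2r)$, so all the $w_j$ are
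large.

Call $n\in[1,y]$ \emph{deficient} if it has fewer than $r$ distinct prime factors
$p\le w_0$. For such $n$, let $j\ge1$ be least such that $n$ has fewer than $j$
distinct prime factors in $(w_j,w_0]$. Clearly $j\le r$. By the minimality of $j$:
\begin{itemize}
\item $n$ has no prime factor in $(w_j,w_{j-1}]$;
\item $n$ has exactly $j-1$ distinct prime factors $p_1>\dots>p_{j-1}$ in
$(w_{j-1},w_0]$, and $p_i>w_i$ for each $i$.
\end{itemize}
Put $d=\gcd(n,P(w_j))$, so that $d\le w_j^r$. We call $(j,d)$ the \emph{type} of
$n$, and write $\cN(j,d)$ for the set of deficient integers of this type.

\begin{lem}\label{lem:demand}
For every type $(j,d)$,
\[
|\cN(j,d)|\ll\frac{u_j\,y}{r^2d\log y}.
\]
\end{lem}

\begin{proof}
Fix $p_1,\dots,p_{j-1}$ arising from some member of $\cN(j,d)$, and put
$k=dp_1\cdots p_{j-1}$. Since $\omega(k)<r$, we have $k\le w_0^r=y^{1/2}$ and
$k/\varphi(k)\le r$. Each corresponding $n$ has the form $km$, where $m\le y/k$
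and $m$ is divisible by no prime $p\le w_0$ with $p\nmid k$. As $w_0\le y/k$,
Brun's upper bound sieve \cite[Theorem 2.2]{HR} shows that the number of such $m$
is
\[
\ll\frac yk\prod_{p\le w_0,\ p\nmid k}\Big(1-\frac1p\Big)
\ll\frac y{\varphi(k)\log w_0}\ll\frac{r^2y}{k\log y}.
\]
By Mertens' theorem, $\sum_{w_i<p\le w_0}1/p\le u_i+1$. By \eqref{u-prod},
$\prod_{1\le i<j}(u_i+1)\ll u_j/r^4$. Summing over the $p_i$ proves the lemma.
\end{proof}

Next we choose the large primes. For $1\le j\le r$, divide $[u_j/4,u_j/2)$ into
$r$ half-open intervals of equal length. For $1\le l\le r$, let $\cQ_{j,l}$ be the
set of primes $q$ such that $y/q=w(t)$ for some $t$ in the $l$-th interval. These
$r^2$ sets are pairwise disjoint; let $\cQ$ be their union. Write $H_q=y/q$. Since
$u_{j-1}\le u_j/4$ and $e^{u_j/2}\ge10r$, we have
\begin{equation}\label{H-range}
w_j^{10r}\le H_q\le w_{j-1}\qquad(q\in\cQ_{j,l}).
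\end{equation}
Moreover,
\begin{equation}\label{q-range}
y^{1/2}<y/w_0\le q\le y/w(U/2)\le y^{1-\exp(-U)}\qquad(q\in\cQ).
\end{equation}

For $q\in\cQ$, the sets
\[
C(q,d)=\{1\le n\le y:\ \gcd(n,P(H_q))=d\},\qquad d\mid P(H_q),
\]
partition $\{1,\dots,y\}$. A deficient integer of type $(j,d)$ has no prime factor
in $(w_j,w_{j-1}]$, so \eqref{H-range} gives
\begin{equation}\label{contain}
\cN(j,d)\subseteq C(q,d)\qquad(q\in\cQ_{j,l}).
\end{equation}
Let $L_q$ be the set of integers in $(H_q^{3/2},H_q^{3/2}+H_q]$, which is
contained in $[1,y]$, and put
\[
b(q,d)=|L_q\cap C(q,d)|.
\]

\begin{lem}\label{lem:supply}
For every type $(j,d)$ and every $1\le l\le r$,
\[
\sum_{q\in\cQ_{j,l}}b(q,d)\gg\frac{u_j\,y}{rd\log y}.
\]
\end{lem}

\begin{proof}
Let $q\in\cQ_{j,l}$ and $H=H_q$, and put $X=H^{3/2}/d$ and $Y=H/d$. By
\eqref{H-range} we have $d\le H^{1/10}$. Hence $X>H$ and $X^{3/5}\le Y\le X$. For
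each prime $p\in(X,X+Y]$, the integer $dp$ belongs to $L_q\cap C(q,d)$. By
Huxley's theorem \cite{Huxley}, the number of primes in $(X,X+Y]$ is asymptotic to
$Y/\log X$, uniformly for $X^{3/5}\le Y\le X$. Therefore
\[
b(q,d)\gg\frac{H_q}{d\log H_q}.
\]

The set $\cQ_{j,l}$ is defined by a condition $H'<H_q\le H''$ with
$\log_2H''-\log_2H'=u_j/(4r)$. Consider the integers $i$ for which
$[2^i,2^{i+1})\subseteq(H',H'']$. For each of them there are
$\gg y/(2^i\log y)$ primes $q$ with $H_q\in[2^i,2^{i+1})$, and together these
contribute $\gg y/(id\log y)$ to the sum. The sum of $1/i$ over such $i$ is
$u_j/(4r)+O(1)\gg u_j/r$, which gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
If $r_0$ is large enough, Lemmas \ref{lem:demand} and \ref{lem:supply} show that
\begin{equation}\label{enough}
|\cN(j,d)|\le\sum_{q\in\cQ_{j,l}}b(q,d)
\end{equation}
for all types $(j,d)$ and all $l$.

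Fix $j$ and $l$. For each type $(j,d)$, use \eqref{enough} to distribute the
elements of $\cN(j,d)$ among the primes $q\in\cQ_{j,l}$, so that $q$ receives at
most $b(q,d)$ of them. By \eqref{contain}, the elements received by $q$ lie in
$C(q,d)$, and this set has at least $b(q,d)$ members. We may therefore choose a
set $A_q\subseteq\{1,\dots,y\}$ that contains everything received by $q$ and
satisfies
\begin{equation}\label{same}
|A_q\cap C(q,d)|=b(q,d)\qquad\text{for every }d\mid P(H_q).
\end{equation}
This defines $A_q$ for all $q\in\cQ$. For every other prime $p\le y$, let $A_p$ be
the set of multiples of $p$ in $[1,y]$.

To verify (d), let $k\le y$ be squarefree. If $k$ has no prime factor in $\cQ$,
then $|A_k|=\lfloor y/k\rfloor$. Otherwise $k=qm$ with $q\in\cQ$ and $m\le H_q$,
and by \eqref{q-range} no prime factor of $m$ lies in $\cQ$. An element of
$C(q,d)$ is divisible by $m$ if and only if $m\mid d$. Thus \eqref{same} gives
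\[
|A_k|=\#\{n\in A_q:\ m\mid n\}=\#\{n\in L_q:\ m\mid n\},
\]
which differs from $H_q/m=y/k$ by less than $1$.

Finally, an integer that is not deficient lies in $A_p$ for at least $r$ primes
$p\le w_0$. A deficient integer of type $(j,d)$ lies in $A_q$ for some
$q\in\cQ_{j,l}$, for each of $l=1,\dots,r$. By \eqref{q-range}, all these primes
are at most $y^{1-\exp(-U)}$.
\end{proof}

The largest $r$ with $2r^{2^{r+1}}\le\log_2y$ is
$(\log_4y-\log_6y)/\log2+O(1)$. This gives the lower bound in \eqref{Mstar}.

\end{document}
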